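# Minimum Rates of Approximate Sufficient Statistics at Every Polynomial Accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sample of size $n$ from a smooth $d$-parameter family can be compressed to length about $\frac d2\log n$ if its law need only be reproduced with a small constant error. Exact reproduction takes length $d\log n$ for multinomial distributions and is impossible with finite memory for most other families. We determine the cost between these extremes. When the variational error must be at most $n^{-a}$, the minimum code length is $(R(a)+o(1))\log n$, where
$$R(a)=\frac d2+\frac12\int_0^a m_{\lceil 2s\rceil}\,ds$$
and $m_j$ is the dimension spanned by the derivatives of the log-likelihood up to order $j$. This holds for all smooth regular families when $a\le1$, and for all $a$ under Cramér's condition. For algebraic models on finite alphabets we also find the rate for all $a$, as a minimum over rational subspaces. In contrast, an encoder that knows the parameter needs only rate $\frac d2$ at every $a$. One consequence is a Pitman–Koopman–Darmois theorem that tolerates error and places no regularity condition on the statistic. The codes are built from entropic optimal transport. The converse rests on a Korovkin-type inequality for log-likelihood ratios and, on finite alphabets, on the subspace theorem.

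## I. Introduction

A statistic of a sample $X^n=(X_1,\dots,X_n)$ is *sufficient* for a family $\{P_z\}_{z\in\mathcal Z}$ if a decoder that sees the statistic, but not $z$, can generate a new sample with law $P_z^n$. If that law is reproduced within variational distance $\varepsilon$, then every bounded decision problem can be solved from the statistic with excess risk $O(\varepsilon)$ [2]. The basic question is how much memory such a statistic needs.

Take the distributions on $d+1$ symbols. The type of the sample is exactly sufficient and has $\Theta(n^d)$ values. Hayashi and Tan [1] showed that $n^{d/2+o(1)}$ values are necessary and sufficient if a constant or slowly vanishing error is allowed. Their answer is the same for every regular family of dimension $d$. It is also the same whether the encoder sees the sample (the *blind* setting) or the parameter (the *visible* setting).

This leaves open the price of accuracy. It also leaves a puzzle. In the theory of exact sufficiency, exponential families are singled out as the only ones that permit a full reduction of the data. Yet in [1] a Cauchy sample is as compressible as a Gaussian one.

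We resolve both points by finding the minimum memory at error $n^{-a}$. Blind and visible codes separate as soon as $a>0$. Statistical curvature starts to cost memory at $a=\frac12$, and curvature of the next order enters at each later half-integer. The arithmetic of a discrete model starts to matter at $a=1$.

### A. Related Work

Fisher [3] proposed that the information lost by the maximum likelihood estimator can be recovered from successive derivatives of the log-likelihood. Efron [4] and Amari [5] developed the geometry of this idea. Michel [6] and Suzuki [7] proved higher-order asymptotic sufficiency of such statistics, and related polynomial statistics are used in large-scale inference [8]. These works keep finitely many real numbers and do not determine how many bits are needed. Rounding each derivative to the precision at which it enters the log-likelihood gives a code whose excess rate over $\frac d2$ is twice that of $R(a)$.

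The theorem of Darmois, Koopman and Pitman [9]–[11] also counts real coordinates. It needs regularity of the statistic, since a measurable map can pack a whole sample into one real number.

Later work in the direction of [1] treats quantum families [12], including the additive constant for states of known spectrum [13]. Anshu, Leung and Touchette [14] showed that blind compression of two classical distributions can cost order $\log(1/\varepsilon)$ bits, and asked for the trade-off between error and rate. Kartowsky and Tal [15] found the power law $M^{-2/(k-1)}$ for the mutual information lost in quantizing a $k$-input channel to $M$ outputs. That result controls one functional, whereas sufficiency must control all decision problems at once. We know of no earlier determination of the rate at error $n^{-a}$.

### B. Main Contributions and Techniques

Theorem 1 gives the blind and visible rates. Its proof has three ingredients.

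1. We construct a blind code for any exponential family with bounded statistics (Lemma 3). A direction in which the log-likelihood varies by $r$ costs a factor of about $\sqrt{r/\varepsilon}$, where rounding would cost $r/\varepsilon$. The base measure is arbitrary. The construction uses Sinkhorn scaling [16] and the Hubbard–Stratonovich identity [17].
2. We show that every accurate blind code nearly preserves all linear combinations of log-likelihood ratios, with the same square root (Lemma 5). The argument is in the spirit of Korovkin's theorem on positive operators [18].
3. This reduces the converse to anti-concentration. On finite alphabets we obtain the latter from the subspace theorem for manifolds of Breuillard and de Saxcé [19].

Section II formulates the problem and Section III states the theorem. Section IV gives consequences and examples. Sections V and VI prove the direct and converse parts, and Section VII lists what remains open.

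## II. Problem Formulation

The sample is drawn i.i.d. from $P_z$ on a space $\mathcal X$, where $z\in\mathcal Z\subset\mathbb R^d$. We write $\mathbb E_z$ for expectation under $P_z$, $\|P-Q\|\in[0,2]$ for variational distance, and $x_+=\max(x,0)$.

### A. Definitions of Codes

**Definition 1 (Blind code).** A blind code of size $M$ consists of a Markov kernel from $\mathcal X^n$ to $\{1,\dots,M\}$, the encoder, and distributions $\varphi_1,\dots,\varphi_M$ on $\mathcal X^n$, the decoder.

**Definition 2 (Visible code).** A visible code is defined in the same way, except that the input of the encoder is $z$.

### B. Error Criterion and Minimum Compression Rates

If message $u$ is sent with probability $\pi_z(u)$ under parameter $z$, the error at $z$ is
$$\operatorname{err}(z)=\Big\|\sum_u\pi_z(u)\varphi_u-P_z^n\Big\|.$$
Fix a prior $\mu$ whose density is positive almost everywhere on $\mathcal Z$. Let $M_{\rm b}(n,\varepsilon)$ and $M_{\rm v}(n,\varepsilon)$ be the least sizes of blind and visible codes with $\int\operatorname{err}\,d\mu\le\varepsilon$.

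**Definition 3 (Minimum rates).** For $a>0$,
$$R_{\rm b}(a)=\limsup_{n\to\infty}\frac{\log M_{\rm b}(n,n^{-a})}{\log n},\qquad R_{\rm v}(a)=\limsup_{n\to\infty}\frac{\log M_{\rm v}(n,n^{-a})}{\log n}.$$

## III. Assumptions and Main Results

Call a function $F$ on $\mathcal X$ *moderate* if $\sup_{z\in\mathcal Z}\mathbb E_z|F|^p<\infty$ for every $p\ge1$. We assume the following throughout.

(i) *(Smoothness)* The set $\mathcal Z$ is compact and convex, with nonempty interior. The $P_z$ have positive densities $p_z$ with respect to a common measure. For each $x$, the function $\ell_z(x)=\log p_z(x)$ is $C^\infty$ in $z$ on a neighborhood of $\mathcal Z$.

(ii) *(Moments)* For every $j$, the envelope $F_j=\sup_{z\in\mathcal Z}\max_{1\le|\alpha|\le j}|\partial^\alpha\ell_z|$ is moderate. Derivatives are taken in $z$.

(iii) *(Regularity)* The map $z\mapsto P_z$ is injective on $\mathcal Z$, and the Fisher information matrix is nonsingular there.

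Fix $z_0\in\mathcal Z$ and let $\mathcal H$ be $L^2(P_{z_0})$ modulo constants. The $j$-th *osculating space* is
$$E_j(z)=\operatorname{span}\{\partial^\alpha\ell_z:1\le|\alpha|\le j\}\subset\mathcal H,\qquad m_j(z)=\dim E_j(z).$$
Thus $m_1(z)=d$, and $m_2(z)>d$ exactly where the statistical curvature of [4], [5] is nonzero. By (ii), the maps $z\mapsto\partial^\alpha\ell_z\in\mathcal H$ are smooth. Hence $m_j$ is lower semicontinuous.

Call a finite-dimensional subspace $V\subset\mathcal H$ *arithmetic* if it is spanned by moderate integer-valued functions. On a finite alphabet these are the rational subspaces. Put $m_j(z,V)=\dim\big((E_j(z)+V)/V\big)$ and $h_j=m_j-m_{j-1}$, with $m_0=0$. Define
$$\Phi_a(z,V)=\dim V+\int_0^a m_{\lceil2s\rceil}(z,V)\,ds=\dim V+\sum_{j\ge1}h_j(z,V)\Big(a-\frac{j-1}2\Big)_+ .\tag{1}$$

For $a>1$, the converse uses one of two further conditions.

(iv) *(Cramér's condition)* For all $z$ and $j$, $\limsup|\mathbb E_ze^{\mathrm if}|<1$ as $f\to\infty$ in $E_j(z)$.

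(v) *(Algebraic model)* The set $\mathcal X$ is finite, and each $\partial_{z_i}[\ell_z(x)-\ell_z(x')]$ is a rational function of $z$ with real algebraic coefficients.

Condition (iv) holds for Lebesgue densities on a connected open set whenever the $\partial^\alpha\ell_z$ are $C^1$ in $x$ (cf. [20]). Indeed, if $\mathbf f$ lists a basis of $E_j(z)$, of length $m$, then $(x_1,\dots,x_m)\mapsto\sum_t\mathbf f(x_t)$ is a submersion at some point. The sum therefore has an absolutely continuous component, and the Riemann–Lebesgue lemma applies.

**Theorem 1.** *Assume (i)–(iii) and let $a>0$. The visible rate is*
$$R_{\rm v}(a)=\frac d2.\tag{2}$$
*If $a\le1$, or if (iv) holds, the blind rate is*
$$R_{\rm b}(a)=\frac d2+\frac12\max_{z\in\mathcal Z}\int_0^a m_{\lceil2s\rceil}(z)\,ds.\tag{3}$$
*If (v) holds, then*
$$R_{\rm b}(a)=\frac d2+\frac12\min_{V\ \mathrm{arithmetic}}\ \max_{z\in\mathcal Z}\Phi_a(z,V).\tag{4}$$
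*In each case the upper limit in Definition 3 is a limit, and the same rate is attained with $\sup_z\operatorname{err}(z)\le n^{-a}$. The inequality "$\le$" in (4) needs only (i)–(iii).*

In (4), the term $\frac d2$ locates the parameter. Each integer-valued sum that is stored exactly costs $\frac12$. Each remaining direction of order $j$ changes the log-likelihood by about $n^{-(j-1)/2}$ and costs $\frac12(a-\frac{j-1}2)_+$.

## IV. Connection to Exact Sufficiency and Exponential Families

### A. A Pitman–Koopman–Darmois Theorem with Error

Let $D\le\infty$ be the dimension of the span of all $\ell_z-\ell_{z_0}$ in $\mathcal H$. This is the least order of an exponential family containing $\{P_z\}$. The case $D=d$ is that of an exponential family, up to reparametrization, and $d<D<\infty$ is that of a curved one.

**Corollary 1.**

*(a) If $D=d$, then $R_{\rm b}(a)=d(1+a)/2$ for $a\le1$. If $D>d$, then*
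$$R_{\rm b}(a)\ge\frac{d(1+a)}2+\frac12\Big(a-\frac12\Big)\qquad\text{for }\tfrac12<a\le1.$$
*In particular, only exponential families admit blind codes with error $1/n$ and rate below $d+\frac14$.*

*(b) Suppose that (iv) holds and that $z\mapsto\ell_z-\ell_{z_0}\in\mathcal H$ is analytic in the interior of $\mathcal Z$. If $D<\infty$, then $R_{\rm b}(a)=Da/2+O(1)$ as $a\to\infty$. If $D=\infty$, then $R_{\rm b}(a)\ge a^2/2$ for all $a$.*

*Proof.* Suppose that $m_j$ and $m_{j+1}$ are equal and constant on a connected open set. Take a local basis $f_i(z)$ of $E_j(z)$ consisting of derivatives of $\ell_z$. The derivatives of the $f_i(z)$ lie in $E_j(z)$. So for any $g\in\mathcal H$, the vector $(\langle g,f_i(z)\rangle)_i$ solves a homogeneous linear differential equation along segments. If it vanishes at one point, it vanishes nearby. Hence $E_j(z)$ is constant on the set, and by integration it contains the differences $\ell_z-\ell_{z'}$ there.

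With $j=1$, this shows that $m_2\equiv d$ implies $D=d$. Since always $m_j\le D$, part (a) follows from (3).

In (b), each $m_j(z)$ equals its maximum $\bar m_j$ on a dense open set. If $\bar m_{j+1}=\bar m_j$ for some $j$, the first paragraph and analytic continuation give $D=\bar m_j$. Then the integrand in (3) is eventually $D$. Otherwise $\bar m_j\ge j$ for all $j$, so $D=\infty$ and the integrand is at least $2s$. ∎

### B. Examples

In each row, $\mathcal Z$ is a compact convex set with nonempty interior inside the open parameter domain.

| Family | $R_{\rm b}(a)$ |
|---|---|
| $N(z,I_d)$ | $d(1+a)/2$ |
| $N(z,z^2)$, $z>0$ | $\frac{1+a}2+\frac12(a-\frac12)_+$ |
| Cauchy location | $\frac12+\frac{a(2a+1)}4$ for integer $2a$, linear in between |
| All distributions on $d+1$ symbols | $\min\{d(1+a)/2,\ d\}$ |
| $p_z(x)\propto e^{zx}$ on $\{0,1,2\}$ | $\min\{\frac{1+a}2,\ 1\}$ |
| $p_z(x)\propto e^{zx}$ on $\{0,1,\sqrt2\}$ | $\min\{\frac{1+a}2,\ \frac32\}$ |
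| Linkage model $\frac14(2+z,1-z,1-z,z)$ | $\min\{\frac{1+a}2+\frac12(a-\frac12)_+,\ \frac32\}$ |

For the Cauchy family, $\partial^j\ell_z$ has poles of order $j$ at $x=z\pm\mathrm i$, so $m_j=j$. The fourth row joins the two rates compared in [1]: storing the type is rate-optimal exactly when $a\ge1$.

### C. Finite Families

The two main lemmas also settle the worst-case exponent for a single observation. The proof is in Section VI-E.

**Corollary 2.** *Fix $k\ge2$. As $\varepsilon\to0$, any $k$ distributions on any space admit a blind code of size $\varepsilon^{-(k-1)/2-o(1)}$ that reproduces each of them within $\varepsilon$. The bound is uniform in the distributions, and its exponent cannot be improved.*

## V. Proofs of Direct Parts of Theorem 1

We first collect standard estimates. We then treat exponential families, and finally reduce the general case to them.

Fix $a$ and put
$$J=\lceil3a\rceil+4,\qquad B=\log n,\qquad b=(\log n)^{2/3}.$$
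Let $N$ be the number of multi-indices with $1\le|\alpha|\le J$. Constants $C$ do not depend on $n$. A probability is *negligible* if it is $O(n^{-p})$ for every $p$, uniformly in $z$. Write
$$S_z(f)=n^{-1/2}\sum_{t=1}^n\big(f(X_t)-\mathbb E_zf\big).$$

### A. Localization

As in [1], we begin by locating the parameter on a net of mesh $n^{-1/2}$.

**Lemma 1.** *Let $F$ be moderate. The following hold uniformly over $|f|\le F$ and $z,z'\in\mathcal Z$.*

*(a) $|\mathbb E_zf-\mathbb E_{z'}f|\le C|z-z'|$, and $0\le\mathbb E_z(\ell_z-\ell_{z'})\le C|z-z'|^2$.*

*(b) $P_z^n(|S_z(f)|>b)$ is negligible.*

*(c) There is an estimator $\hat z(X^n)$ with $O(n^{d/2})$ values in $\mathcal Z$ such that $P_z^n(|\hat z-z|>B/\sqrt n)$ is negligible.*

*Proof.* (a) Integrate $\nabla p_z=p_z\nabla\ell_z$ along the segment and use Cauchy–Schwarz. For the second claim, bound the relative entropy by its symmetrization $(\mathbb E_z-\mathbb E_{z'})(\ell_z-\ell_{z'})$ and apply the first claim.

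(b) Truncating $f$ at $n^{1/4}$ changes the sum with negligible probability and changes the mean by less than any power of $1/n$. Bernstein's inequality then gives a bound $2e^{-b^2/C}$, which is negligible.

(c) We have $1-\int\sqrt{p_zp_{z'}}\ge|z-z'|^2/C$. Otherwise compactness and Fatou's lemma, applied to $(\sqrt{p_z}-\sqrt{p_{z'}})^2/|z-z'|^2$, would contradict (iii).

Let $\hat z$ maximize the likelihood over an $n^{-1/2}$-net of $\mathcal Z$ with $O(n^{d/2})$ points. By (a) and (b), the net point nearest to $z$ has log-likelihood ratio at least $-b-C$ against $z$, except with negligible probability. Apply Markov's inequality to the square root of the likelihood ratio. A net point farther than $B/\sqrt n$ from $z$ reaches this level with probability at most $\exp((b+C)/2-B^2/C)$. A union bound finishes the proof. ∎

### B. Visible Codes for Exponential Families

**Lemma 2.** *Let $\nu$ be a finite nonzero measure and let $\xi=(\xi_1,\dots,\xi_m)$ be functions with $|\xi_i|\le L_i$, where $L_i\ge1$. Let $\nu_y$ be the probability measure proportional to $e^{\langle y,\xi\rangle}\nu$. For $T\ge1$, there are at most $(11T^2)^m\prod_iL_i$ probability measures $\varphi_u$, and probability weights $\pi_y(u)$ continuous in $y$, such that*
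$$\Big\|\nu_y-\sum_u\pi_y(u)\varphi_u\Big\|\le C_me^{-T}\qquad\text{whenever }|y_i|\le2TL_i\text{ for all }i.$$

*Proof.* Let $\phi$ be the standard Gaussian density on $\mathbb R^m$. Let $u$ range over the points of $T^{-1}\mathbb Z^m$ with $|u_i|\le5TL_i$. Poisson summation and the Gaussian tail bound give
$$\Theta(s):=T^{-m}\sum_u\phi(u-s)=1+O(e^{-T})\qquad\text{if }|s_i|\le3TL_i\text{ for all }i.$$
So the measure $\Theta(\xi+y)\nu_y$ is within $O(e^{-T})$ of $\nu_y$. The identity
$$\phi(u-\xi-y)\,e^{\langle y,\xi\rangle}=\phi(u-y)\,e^{\langle u,\xi\rangle-|\xi|^2/2}$$
shows that this measure is a positive combination of the measures $\varphi_u\propto e^{\langle u,\xi\rangle-|\xi|^2/2}\nu$, which do not depend on $y$. Normalizing the weights at most doubles the error. ∎

### C. Blind Codes for Exponential Families

**Lemma 3.** *Let $\nu$ be any probability measure and let $\xi$ take values in $[-1,1]^m$. Consider the family $Q_w\propto e^{\langle w,\xi\rangle}\nu$ with $|w_i|\le r_i$. For $0<\varepsilon<1$, put $T=1+\log(1/\varepsilon)+\sum_ir_i$. There is a blind code with error at most $C_m\varepsilon$ for every $w$ and size at most*
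$$(11T^2)^m\prod_{i=1}^m\big(1+\sqrt{r_i/\varepsilon}\big).$$

*Proof.* Rounding $\xi$ to a fine enough grid changes every $Q_w$ by at most $\varepsilon$. So we may assume that $\xi$ takes finitely many values, each with positive probability.

Put $L_i=1+\sqrt{r_i/\varepsilon}$, and replace $\xi_i$ by $L_i\xi_i$ and $w_i$ by $w_i/L_i$. Now $|\xi_i|\le L_i$ and $|w_i|\le\varepsilon L_i$. The density
$$\gamma(y)=\prod_i(2L_i)^{-1}e^{-|y_i|/L_i}$$
therefore satisfies $\gamma(y+w)\ge e^{-m\varepsilon}\gamma(y)$.

*Step 1: coupling $\nu$ to $\gamma$.* For a real function $\psi$ of $\xi$, set
$$\beta(y)=\log\int e^{\langle y,\xi\rangle-\psi}\,d\nu,$$
and choose $\psi$ to minimize $\int\psi\,d\nu+\int\beta(y)\gamma(y)\,dy$.

A minimizer exists. The objective is continuous and is unchanged by adding a constant to $\psi$. When $\min\psi=0$, its second term is bounded below, and its first term tends to infinity with $\max\psi$. The first-order conditions say that
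$$k(y\mid x)=e^{\langle y,\xi(x)\rangle-\psi(x)-\beta(y)}\gamma(y)$$
is a probability density in $y$ for each $x$. Define the probability measures $\nu_y=e^{\langle y,\xi\rangle-\psi-\beta(y)}\nu$.

*Step 2: a code with a continuous message.* Encode $x$ by drawing $Y\sim k(\cdot\mid x)$, and decode $y$ as $\nu_y$. Under $Q_w$, the joint law factors as
$$Q_w(dx)\,k(y\mid x)=q(y)\,\nu_{y+w}(dx),\qquad q(y)=\frac{e^{\beta(y+w)-\beta(y)}\gamma(y)}{\int e^{\langle w,\xi\rangle}d\nu}.$$
Thus $q$ is the density of $Y$, and $Q_w=\int q(y)\nu_{y+w}\,dy$. The reconstruction is
$$\widehat Q_w=\int q(y)\nu_y\,dy=\int q(y+w)\nu_{y+w}\,dy.$$

Since $\beta$ is convex, $\beta(y+2w)-\beta(y+w)\ge\beta(y+w)-\beta(y)$. Hence $q(y+w)\ge e^{-m\varepsilon}q(y)$. It follows that
$$\widehat Q_w\ge e^{-m\varepsilon}Q_w,\qquad\text{so}\qquad\|\widehat Q_w-Q_w\|\le2m\varepsilon.$$

*Step 3: a finite message.* Under $\nu$, the message $Y$ has density $\gamma$. Also $dQ_w/d\nu\le e^{2\sum_ir_i}$. So the $Q_w$-probability that $|Y_i|>2TL_i$ for some $i$ is at most $me^{2\sum_ir_i-2T}\le m\varepsilon$.

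Apply Lemma 2 with base measure $e^{-\psi}\nu$. The encoder draws $Y$ and then sends $u\sim\pi_Y$. The decoder outputs $\varphi_u$. This adds $O(\varepsilon)$ to the error and gives the stated size. ∎

### D. Direct Part for the General Case

**Lemma 4.** *Assume (i)–(iii) and let $V$ be arithmetic. For large $n$, worst-case error $n^{-a}$ is attained by a visible code of size $n^{d/2+o(1)}$ and by a blind code of size*
$$n^{d/2+\max_z\Phi_a(z,V)/2+o(1)}.$$

This gives all the upper bounds in Theorem 1; for (3), take $V=0$.

*Proof.* Put $\varepsilon=n^{-a}/B$. Let $v_1,\dots,v_{\dim V}$ be a basis of $V$ consisting of moderate integer-valued functions. Call a sample *typical* if, with $c=\hat z(X^n)$,
$$|S_c(\partial^\alpha\ell_c)|\le B^2\quad(1\le|\alpha|\le J),\qquad|S_c(v_i)|\le B^2\quad(\text{all }i),\qquad\sum_tF_{J+1}(X_t)\le n^2.$$
Partition the typical samples into *cells* according to $c$ and the integers $\sum_tv_i(X_t)$, and discard null cells. There are at most $n^{(d+\dim V)/2+o(1)}$ cells. By Lemma 1, except with negligible $P_z^n$-probability, the sample lies in a cell with $|c-z|\le B/\sqrt n$.

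Fix a cell. Let $\nu$ be $P_c^n$ conditioned on it, and let $S=(S_c(\partial^\alpha\ell_c))_\alpha\in\mathbb R^N$. For $|z-c|\le B/\sqrt n$, Taylor's theorem gives, on the cell,
$$\log\frac{dP_z^n}{dP_c^n}=\text{const}+\langle\theta,S\rangle+O\big(n^2(B/\sqrt n)^{J+1}\big),\qquad\theta_\alpha=\frac{\sqrt n\,(z-c)^\alpha}{\alpha!}.\tag{5}$$
The remainder is $o(\varepsilon)$ because $J>2a+3$. So $P_z^n$ conditioned on the cell is within $o(\varepsilon)$ of the probability measure proportional to $e^{\langle\theta,S\rangle}\nu$.

We now choose coordinates that do not depend on $z$. Let $W\subset\mathbb R^N$ be the orthogonal complement of $\{g:\sum_\alpha g_\alpha\partial^\alpha\ell_c\in V\}$. The sums of the $v_i$ are fixed on the cell. Hence $S\in S^0+W$ almost surely there, for some $S^0$ with $|S^0|\le\sqrt NB^2$.

Let $W_j$ be the projection onto $W$ of the span of the coordinate vectors with $|\alpha|\le j$. It has dimension $m_j(c,V)$. Choose an orthonormal basis $(e_i)$ of $W$ adapted to $W_1\subset\dots\subset W_J=W$. Exactly $h_j(c,V)$ basis vectors lie in $W_j\ominus W_{j-1}$, and we say that they have level $j$. Their coordinates with $|\alpha|<j$ vanish. Put
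$$\xi_i=\frac{\langle e_i,S-S^0\rangle}{2\sqrt NB^2},\qquad w_i=2\sqrt NB^2\langle e_i,\theta\rangle.$$
Then $|\xi_i|\le1$ and $\langle\theta,S\rangle=\text{const}+\langle w,\xi\rangle$. For $e_i$ of level $j$,
$$|w_i|\le r_i:=CB^{J+2}n^{-(j-1)/2}.$$

Lemma 3, in which $T$ is now at most a power of $\log n$, gives a blind code for the cell. Its error is $O(\varepsilon)$ and its size is at most
$$n^{\frac12\sum_jh_j(c,V)(a-\frac{j-1}2)_++o(1)},$$
uniformly over cells. If $W=0$, one message suffices.

The full encoder sends the label of the cell and the message of that cell's code. One extra message covers all other samples. The total error is $O(\varepsilon)\le n^{-a}$, and (1) gives the size.

For the visible code, take $V=0$. The encoder knows $z$, so it can draw the label with its $P_z^n$-probability and compute $w$. It then applies Lemma 2 with $y=w$, $L_i=1$ and $T=B^{J+3}$. Each cell needs $n^{o(1)}$ messages. ∎

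## VI. Proofs of Converse Parts of Theorem 1

Composing the encoder and decoder of a blind code gives a Markov kernel $K$ on the sample space. We use the size of the code only through the inequality
$$K(x,\cdot)\le\varphi_+:=\sum_u\varphi_u,\qquad\text{where }\varphi_+\text{ has total mass }M.\tag{6}$$
We show that the input and output of $K$ must have close log-likelihood derivatives. We then bound the probability of such a coincidence using (6).

### A. Accurate Codes Preserve Log-Likelihood Ratios

**Lemma 5.** *Let $Q_0,\dots,Q_N$ be mutually absolutely continuous probability measures, and put $\Lambda_k=\log(dQ_k/dQ_0)$. Let $f=c_0+\sum_{k\ge1}c_k\Lambda_k$. Suppose that a Markov kernel $K$ and a set $G$ satisfy, for all $k\ge0$,*
$$\|Q_kK-Q_k\|\le\delta,\qquad Q_k(G^c)\le\delta,\qquad|\Lambda_k|\le L\ \text{ and }\ |f|\le L\ \text{ on }G.$$
*If $X\sim Q_0$ and $X'\sim K(X,\cdot)$, then*
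$$\mathbb E\big[(f(X)-f(X'))^2\,;\ X,X'\in G\big]\le\Big(4L^2+24Le^L\sum_{k\ge1}|c_k|\Big)\delta.$$

The bound is linear in the coefficients $c_k$, although the left side is quadratic in $f$. This is what makes the converse match Lemma 3 in the directions of higher order.

*Proof.* Write $\mathbb E'$ for expectation restricted to $\{X,X'\in G\}$. Fix $k\ge1$, put $\Delta=\Lambda_k(X)-\Lambda_k(X')$, and let $|g|\le1$ on $G$.

Both $\mathbb E'g(X)$ and $\mathbb E'g(X')$ are within $2\delta$ of $\int_Gg\,dQ_0$. Hence
$$|\mathbb E'[g(X)-g(X')]|\le4\delta.\tag{7}$$
Next,
$$\mathbb E'[e^\Delta g(X')]=\int_GQ_k(dx)\int_GK(x,dx')\,e^{-\Lambda_k(x')}g(x').$$
Extending the outer integral to the whole space costs at most $e^L\delta$. Replacing $Q_kK$ by $Q_k$ then costs at most $e^L\delta$ more, and leaves $\int_Gg\,dQ_0$. Therefore
$$|\mathbb E'[(e^\Delta-1)g(X')]|\le4e^L\delta.\tag{8}$$

By (7), $|\mathbb E'\Delta|\le4L\delta$. Together with (8) for $g=1$, this gives $\mathbb E'[e^\Delta-1-\Delta]\le8e^L\delta$. This integrand is nonnegative, so its product with $g(X')$ has expectation at most $8e^L\delta$ in absolute value. Subtracting from (8) gives
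$$|\mathbb E'[\Delta\,g(X')]|\le12e^L\delta.\tag{9}$$

Finally,
$$(f(X)-f(X'))^2=f(X)^2-f(X')^2-2\big(f(X)-f(X')\big)f(X').$$
Apply (7) with $g=f^2/L^2$, and apply (9) for each $k$ with $g=f/L$. ∎

### B. Reduction to Anti-Concentration

For $1\le|\alpha|\le J$, write $S_\alpha=S_z(\partial^\alpha\ell_z)$. Define
$$t_j=n^{-\frac12(a-\frac{j-1}2)_+},\qquad\kappa_n(z)=\sup_{s\in\mathbb R^N}P_z^n\big(|S_\alpha-s_\alpha|<t_{|\alpha|}\text{ for all }\alpha\big).$$

**Lemma 6.** *We have $M_{\rm v}(n,n^{-a})\ge n^{d/2-o(1)}$. If $\kappa_n(z)\le n^{-\rho+o(1)}$ for almost every $z$ in some ball $U\subset\mathcal Z$, then*
$$M_{\rm b}(n,n^{-a})\ge n^{d/2+\rho-o(1)}.$$
*The hypothesis need not hold uniformly in $z$.*

*Proof.* Take codes of size $M$ and average error at most $n^{-a}$. Put $\delta=Bn^{-a}$ and $H_n=\{z\in\mathcal Z:\operatorname{err}(z)\le\delta\}$. Markov's inequality gives $\mu(\mathcal Z\setminus H_n)\to0$. Since $\mu$ has positive density, the Lebesgue measure of $\mathcal Z\setminus H_n$ also tends to zero.

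Let $I_z$ be the set of samples with $|\hat z-z|\le2B/\sqrt n$. By Fubini's theorem,
$$\int\varphi_+(I_z)\,dz\le CM(B/\sqrt n)^d.\tag{10}$$
For a visible code, Lemma 1(c) gives $\varphi_+(I_z)\ge\frac12$ for $z\in H_n$ and large $n$. This proves the first claim.

Now let the code be blind, and fix $\eta>0$. Since monomials are linearly independent, we can choose $\zeta_1,\dots,\zeta_N\in\mathbb R^d$ so that the matrix $(\zeta_k^\alpha/\alpha!)_{k,\alpha}$ is invertible. Put $\zeta_0=0$. Let $U_n$ be the set of $z\in U$ such that $\kappa_n(z)\le n^{-\rho+\eta}$ and all the points $z+\zeta_k/\sqrt n$ lie in $H_n$. The volume of $U_n$ tends to that of $U$.

Fix $z\in U_n$ and let $Q_k=P^n_{z+\zeta_k/\sqrt n}$. Taylor's theorem gives
$$\Lambda_k-\mathbb E_z\Lambda_k=\sum_\alpha\frac{\zeta_k^\alpha}{\alpha!}\,n^{-(|\alpha|-1)/2}S_\alpha+n^{-J/2}S_z(g_k),\qquad|g_k|\le CF_{J+1}.\tag{11}$$
Here $\mathbb E_z\Lambda_k=O(1)$ by Lemma 1(a).

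Let $G$ be the part of $I_z$ on which all $|S_\alpha|$ and all $|S_z(g_k)|$ are at most $2b$. Under each $Q_k$ these statistics have mean $O(1)$. So by Lemma 1, every $Q_k(G^c)$ is negligible. On $G$ we have $|\Lambda_k|\le Cb$, and $e^{Cb}=n^{o(1)}$.

Let $j=|\alpha|<2a+1$. Inverting (11) gives a function $f_\alpha=c_0+\sum_kc_k\Lambda_k$ with
$$\sum_{k\ge1}|c_k|\le Cn^{(j-1)/2},\qquad|f_\alpha-S_\alpha|\le Cb\,n^{(j-1-J)/2}\le Cb\,t_j\quad\text{on }G.$$
The last inequality uses $J\ge3a$ and $t_j\ge n^{-a/2}$.

Let $\mathbf X\sim P_z^n$ be the sample and $\mathbf X'$ its reconstruction. Lemma 5 with $L=Cb$ gives
$$\mathbb E\big[(S_\alpha(\mathbf X)-S_\alpha(\mathbf X'))^2\,;\ \mathbf X,\mathbf X'\in G\big]\le n^{o(1)}t_j^2,$$
uniformly over $z\in U_n$. For $j\ge2a+1$ the same bound is immediate, because $t_j=1$ and $|S_\alpha|\le2b$ on $G$.

Both samples lie in $G$ with probability at least $1-3\delta$. By Chebyshev's inequality, for large $n$ the following event therefore has probability at least $\frac12$:
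$$\mathbf X'\in I_z\quad\text{and}\quad|S_\alpha(\mathbf X)-S_\alpha(\mathbf X')|\le n^\eta t_{|\alpha|}\ \text{ for all }\alpha.$$
For a fixed value of $\mathbf X'$, the second condition is covered by $Cn^{N\eta}$ boxes of the kind that define $\kappa_n(z)$. So (6) gives
$$\tfrac12\le Cn^{N\eta}\kappa_n(z)\,\varphi_+(I_z)\le Cn^{-\rho+(N+1)\eta}\varphi_+(I_z).$$
Integrate over $U_n$, apply (10), and let $\eta\to0$. ∎

**Remark.** An inequality of the form (6) also holds for codes with shared randomness, by averaging. It holds for a quantum memory of dimension $M$ as well, with $\varphi_+$ the trace of the decoding measurement. Neither resource lowers the rates in Theorem 1.

### C. Converse for $a\le1$ and Under Cramér's Condition

**Lemma 7.** *If $a\le1$ or (iv) holds, then $\kappa_n(z)\le C_z\,n^{-\Phi_a(z,0)/2}$ for every $z$.*

The function $\Phi_a(\cdot,0)$ is lower semicontinuous and takes finitely many values. It therefore equals its maximum on some ball. So Lemmas 6 and 7 give the lower bound in (3).

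*Proof.* Esseen's inequality [21, Ch. 7] states that for a random vector $Y$ in $\mathbb R^m$ and any $r>0$,
$$\sup_s\Pr(|Y-s|_\infty\le1)\le C_{m,r}\int_{|\theta|_\infty\le r}|\mathbb Ee^{\mathrm i\langle\theta,Y\rangle}|\,d\theta.$$
Choose a basis of $E_J(z)$ that consists of $h_j(z,0)$ derivatives of order $j$, for each $j\le J$. Let $j_i$ be the order of its $i$-th member. Let $\chi$ be the characteristic function of this vector of functions under $P_z$. Applying the inequality to the corresponding $S_\alpha/t_{|\alpha|}$ gives
$$\kappa_n(z)\le C\Big(\prod_it_{j_i}\Big)\int_{|\theta_i|\le r/t_{j_i}}|\chi(\theta/\sqrt n)|^n\,d\theta.$$
The product equals $n^{-\Phi_a(z,0)/2}$, so it remains to bound the integral.

The covariance matrix of the basis is nonsingular. So for small $r$ we have $|\chi(\theta)|\le e^{-|\theta|^2/C}$ on $|\theta|_\infty\le r$. The part of the integral with $|\theta|_\infty\le r\sqrt n$ is therefore bounded.

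If $a\le1$, then every $t_j\ge n^{-1/2}$, and this part is the whole integral.

Under (iv), $|\chi(\theta)|<1$ for $\theta\ne0$, since equality would persist at all integer multiples of $\theta$. By continuity and (iv), $\sup_{|\theta|_\infty\ge r}|\chi(\theta)|<1$. The rest of the domain has polynomial volume, so its contribution is exponentially small. ∎

### D. Converse for Algebraic Models on Finite Alphabets

We use the following parametric form of the subspace theorem for manifolds.

**Theorem (Breuillard and de Saxcé [19]).** *Let $U\subset\mathbb R^d$ be an open ball and $A:U\to\mathrm{GL}_m(\mathbb R)$ an analytic map. Assume that the Zariski closure of $A(U)$ is defined over $\overline{\mathbb Q}$. Let $\Gamma_n=\operatorname{diag}(n^{-c_1},\dots,n^{-c_m})$ with real $c_i$. Then there are $\omega_1\le\dots\le\omega_m$ such that, for almost every $z$, the $k$-th successive minimum of the lattice $\Gamma_nA(z)\mathbb Z^m$ is $n^{\omega_k+o(1)}$.*

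*Moreover, if $\omega_r<\omega_{r+1}$, there is a rational subspace $W$ of dimension $r$ with the following property. For almost every $z$ and all large $n$, the first $r$ minima are attained in $\Gamma_nA(z)(W\cap\mathbb Z^m)$.*

We also use the standard fact that a lattice with successive minima $\sigma_1,\dots,\sigma_m$ has at most $C_m\prod_k\max(1,\sigma_k^{-1})$ points in $[-1,1]^m$ [21, Ch. 3].

**Lemma 8.** *Under (v), there is a ball on which, for almost every $z$,*
$$\kappa_n(z)\le n^{-\frac12\min_V\max_{z'}\Phi_a(z',V)+o(1)}.$$

With Lemma 6, this gives the lower bound in (4) and completes the proof of Theorem 1.

*Proof.* Let $\mathcal X=\{0,\dots,m\}$. Identify $\mathcal H$ with $\mathbb R^m$ through $f\mapsto(f(x)-f(0))_{x\ge1}$. Let $\tau\in\mathbb Z^m$ count the symbols $1,\dots,m$ in the sample. Then $\sqrt n\,S_z(f)=\langle f,\tau-\mathbb E_z\tau\rangle$. Each value of $\tau$ has probability at most $Cn^{-m/2}$.

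The ranks $m_1,\dots,m_J$ are all maximal on a dense open set. On a small ball $U$ in that set, choose a fixed list of derivatives that forms a basis adapted to $E_1(z)\subset\dots\subset E_J(z)$. Complete it to a basis of $\mathbb R^m$ with coordinate vectors. Let $A(z)$ be the matrix with these rows. By (v), its entries are rational functions with algebraic coefficients. So the Zariski closure of $A(U)$ is defined over $\overline{\mathbb Q}$.

Set $c_i=\frac12-\frac12(a-\frac{j-1}2)_+$ if row $i$ is a derivative of order $j$. Set $c_i=\frac12$ for the added rows.

Except with negligible probability, $|\tau-\mathbb E_z\tau|\le B\sqrt n$. When this holds, the event defining $\kappa_n(z)$ confines $\Gamma_nA(z)\tau$ to $n^{o(1)}$ cubes of side 1. By taking differences, each such cube contains no more lattice points than $[-1,1]^m$ does. Up to a negligible term, therefore,
$$\kappa_n(z)\le n^{-m/2+o(1)}\,\big|\Gamma_nA(z)\mathbb Z^m\cap[-1,1]^m\big|.\tag{12}$$

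Let $r$ be the number of negative $\omega_k$. Let $W$ be the corresponding rational subspace, with $W=0$ if $r=0$ and $W=\mathbb R^m$ if $r=m$. For almost every $z$, the count in (12) is at most $n^{o(1)}/(\sigma_1\cdots\sigma_r)$. By Hadamard's inequality, $\sigma_1\cdots\sigma_r$ is at least the covolume of $\Gamma_nA(z)(W\cap\mathbb Z^m)$.

Put $V=W^\perp$, which is rational of dimension $m-r$. Go through the rows of $A(z)$ in order, keeping each row that is independent modulo $V$ of those already kept. The resulting set $I$ has $r$ rows, of which $h_j(z,V)$ are derivatives of order $j$. These rows restrict to a basis of the dual of $W$.

The covolume is at least the absolute value of any $r\times r$ minor of a basis matrix. Using the minor indexed by $I$, it is at least $C_z^{-1}n^{-\sum_{i\in I}c_i}$. So the exponent in (12) is at most $o(1)$ plus
$$-\frac m2+\sum_{i\in I}c_i=-\frac{m-r}2-\frac12\sum_jh_j(z,V)\Big(a-\frac{j-1}2\Big)_+=-\frac12\Phi_a(z,V).$$

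Finally, each $m_j(z,V)$ is the rank of a matrix of rational functions, so it is maximal for almost every $z$. By (1), $\Phi_a(z,V)=\max_{z'}\Phi_a(z',V)$ almost everywhere. ∎

### E. Proof of Corollary 2

Let the densities be $p_1,\dots,p_k$. Partition the space according to the least index $i$ that maximizes $p_i(x)$ and the set $I=\{j:p_j(x)\ge\varepsilon p_i(x)\}$. There are at most $k2^k$ parts.

If $j\notin I$, the part has $P_j$-probability at most $\varepsilon$. The conditional laws with $j\in I$ belong to the family of Lemma 3, with $\nu$ the conditional law of $P_i$ and
$$\xi_j=\frac{\log(p_j/p_i)}{\log(1/\varepsilon)},\qquad r_j=\log(1/\varepsilon)\qquad(j\in I\setminus\{i\}).$$
Coding each part separately gives error $O(\varepsilon)$ with the claimed size. Rescaling $\varepsilon$ by a constant proves the upper bound.

For the lower bound, let $Q_0$ be uniform on $[0,1]^{k-1}$ and let $Q_j\propto e^{x_j}Q_0$ for $1\le j\le k-1$. Lemma 5, with $G$ the whole cube and $f=x_j$, gives $\mathbb E|X-X'|^2\le C\varepsilon$. By (6), $\Pr(|X-X'|\le s)\le M(2s)^{k-1}$. Taking $s=\sqrt{2C\varepsilon}$ gives $M=\Omega(\varepsilon^{-(k-1)/2})$. ∎

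## VII. Discussion and Future Research Directions

We have found the minimum memory of an approximate sufficient statistic as a function of its accuracy. The rate $\frac d2$ of [1] is the limit of this function as $a\to0$. Beyond that point the blind rate is governed by the osculating spaces of the family and, on finite alphabets, by their position relative to the rational subspaces.

Three questions remain open.

1. For $a>1$, some families satisfy neither (iv) nor (v). Examples include models on countably infinite alphabets. For these, (4) is proved only as an upper bound. By Lemma 6, a matching converse would follow from an anti-concentration estimate.
2. By Pinsker's inequality, our lower bounds also hold when the relative entropy error is at most $n^{-2a}$. Lemma 3 does not give a matching upper bound for that criterion.
3. Assumption (iii) excludes the singular points of mixture models. Their neighborhoods have small prior mass, but that mass can exceed $n^{-a}$. It would be interesting to find how the singularities then affect the rate.
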